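\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Waveless bodies in the three-dimensional Neumann--Kelvin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rigid body that advances with constant speed under the free surface of deep water. By a theorem of M.~G.~Krein, every hull of finite size has positive wave resistance in the theory of thin ships. We show that this fails in the three-dimensional Neumann--Kelvin problem, where the boundary condition on the body is kept exact. For every speed, every compact set below the free surface can be enclosed in a bounded, connected, smooth and totally submerged body which leaves no wake and has zero wave resistance. The body can be chosen so that the waveless flow is the only solution of the problem.
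\end{abstract}

\section{Introduction}

A body moving near the surface of water is followed by the Kelvin wave pattern, and the energy of these waves is paid for by a force called wave resistance. The reduction of this force has been a central subject of ship hydrodynamics since the work of Michell \cite{Mi}, see the survey \cite{We}. The ultimate goal is a body that makes no waves at all. In two dimensions only one wave is stationary relative to the body, and it can be cancelled by interference between the bow and the stern. In three dimensions there is a continuum of such waves, and all of them must be cancelled at once. In this paper we prove that a body of finite size can do this.

We use the Neumann--Kelvin model \cite{KMV}, in which the condition on the free surface is linearized and the condition on the body is not. Let $X=(x,y,z)$ and $\HH=\{z<0\}$. By a \emph{body} we mean the closure of a bounded domain with connected $C^\infty$ boundary. A body $B\subset\HH$ is placed in a stream of speed $U$ directed along the $x$-axis. The velocity potential is $U(x+\phi)$, where $\phi$ is smooth up to the boundary and
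\begin{align}
\Delta\phi&=0\quad\text{in }\HH\setminus B,\label{NK1}\\
\phi_{xx}+\nu\phi_z&=0\quad\text{for }z=0,\label{NK2}\\
\partial_n(x+\phi)&=0\quad\text{on }\partial B.\label{NK3}
\end{align}
Here $\nu>0$ is the acceleration due to gravity divided by $U^2$, and the normal $n$ points into the water. The radiation condition forbids waves upstream. We impose it in the usual way, by requiring $\phi$ to be a potential of Kelvin sources located in $B$ (see Appendix \ref{ApA}). The elevation of the free surface is $-\nu^{-1}\phi_x$, and the wave resistance is a positive multiple of
\begin{equation}\label{drag}
\int_{\partial B}|\nabla(x+\phi)|^2n_x\,dS .
\end{equation}
Our main result states that any cargo can be carried at any depth and any speed without making waves.

\begin{theorem}\label{T1}
Let $\nu>0$, $d\ge0$, and let $P$ be a compact subset of $\{z<-d\}$. There exists a body $B$, diffeomorphic to a solid torus, such that $P\subset B\subset\{z<-d\}$ and problem \eqref{NK1}--\eqref{NK3} has a solution with
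\begin{equation}\label{decay}
\partial^\alpha\phi(X)=O(|X|^{-4-|\alpha|})\quad\text{as }|X|\to\infty,\ z\le0,
\end{equation}
for every multi-index $\alpha$. This solution satisfies the radiation condition, and its wave resistance is zero.
\end{theorem}

The general theory gives unique solvability only outside an exceptional set of speeds, which depends on the body \cite{KMV}. Our second result removes this ambiguity.

\begin{theorem}\label{T2}
The body in Theorem \ref{T1} can be chosen so that problem \eqref{NK1}--\eqref{NK3} has no other solution satisfying the radiation condition.
\end{theorem}

The bodies that we construct are long and wide, have a fine structure, and are designed for one speed. We make no claim about bodies diffeomorphic to a ball or about the nonlinear free surface conditions.

The question of waveless bodies was first answered in Michell's theory, where the hull is replaced by sources on its centre plane. Krein proved that the wave resistance is then positive for every hull of finite size. He also showed that it may vanish for infinitely long ``caravans'', and it may vanish if the thickness of the hull is allowed to be negative. See \cite{Ko,We}, and \cite{DPR} for a modern proof. Singularities and pressure distributions that make no waves are classical \cite{We,Tu}, and the elimination of the wake of a pressure distribution in nonlinear models was recently studied in \cite{KBB}. For actual bodies, waveless flows are known in two dimensions \cite{TT,DNP}, see also \cite{KM} for surface-piercing tandems. To the best of our knowledge, it has remained open whether a bounded three-dimensional body of positive volume can be waveless in the Neumann--Kelvin problem.

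There are two obstacles. First, the horizontal dipole moment of a waveless system of sources is zero, and for a thin ship this moment is the volume. For the exact condition \eqref{NK3} the added mass also contributes, and so it must be negative and cancel the displaced mass. We obtain this effect from a resonance just below the threshold $k_1=\nu$, the wave number of the transverse Kelvin waves. The flow is first constructed for a porous medium, which is then replaced by solid plates by the lamination method of homogenization theory \cite{Ta}.

Second, this replacement creates small waves. In the method of enforced stability of trapped modes \cite{Na,KNO}, such waves are removed by tuning finitely many parameters, since there are finitely many open channels. Here the channels form a continuum. We cancel all of them by dipoles on an annulus around the body, and hide the annulus under a stream surface. The use of a stream surface as the boundary of a body goes back to Rankine, and was applied to trapped modes by McIver \cite{Mc}.

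In Sect.~\ref{S2} we describe wave-free potentials and show how to cancel the waves of a given source. In Sect.~\ref{S3} we construct a waveless flow through a porous medium. In Sect.~\ref{S4} we pass to solid bodies. Theorem \ref{T1} is proved in Sect.~\ref{S43} and Theorem \ref{T2} in Sect.~\ref{S44}. The appendices contain the radiation condition and the proofs of two approximation lemmas.

\section{Stream without a body}\label{S2}

\subsection{Problem statement}

By scaling we may take $\nu=1$. Put
\[
N_\pm=\partial_x^2\pm\partial_z,\qquad L=\Delta-N_-=\partial_y^2+\partial_z^2+\partial_z .
\]
In this section we look for rapidly decaying solutions of
\begin{equation}\label{free}
\Delta\phi=\rho\quad\text{in }\HH,\qquad N_+\phi=0\quad\text{for }z=0,
\end{equation}
where $\rho$ is a distribution with compact support in $\HH$. We write $E(X)=-1/(4\pi|X|)$ and
\[
\D s(x,y,z)=(E*s)(x,y,z)-(E*s)(x,y,-z),
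\]
so that $\D$ is the Green operator of the Dirichlet problem in $\HH$. The \emph{shadow} of a set is its projection onto the $(y,z)$-plane, and $e_1,e_2,e_3$ are the coordinate vectors.

\subsection{Symmetries}

Let $\iota(x,y,z)=(-x,y,z)$ and $f^\iota=f\circ\iota$. The words \emph{even} and \emph{odd} refer to this reflection unless another variable is named. A set is \emph{symmetric} if it is invariant under $\iota$. A vector field is \emph{symmetric} if its first component is even and the other two are odd, as for the gradient of an odd function.

\subsection{Wave-free potentials}

We denote by $\W$ the space of distributions in $\HH$ of the form
\begin{equation}\label{W}
\phi=N_-\D s_1+s_2,
\end{equation}
where $s_1,s_2$ are distributions with compact support in $\HH$. Since $N_+N_-=\partial_x^4-\partial_z^2$ and $\D s_1$ is odd in $z$, the potential \eqref{W} solves \eqref{free} with
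\begin{equation}\label{rhoW}
\rho=N_-s_1+\Delta s_2 .
\end{equation}
The expansion of $\D s_1$ in spherical harmonics at infinity starts with degree at least one, and hence $\partial^\alpha\phi=O(|X|^{-3-|\alpha|})$. If $\phi$ is odd, we may replace $s_1,s_2$ by their odd parts. Then the expansion starts with degree at least two, and \eqref{decay} holds. We check in Appendix \ref{ApA} that every $\phi\in\W$ is the potential of Kelvin sources with density $\Delta\phi$.

\subsection{Cancellation of the waves of a source}\label{S24}

Let $\Omega_1\Subset\Omega_2$ be concentric open discs in the $(y,z)$-plane. Let $\mathcal A$ be a closed annulus with the same centre, which surrounds $\overline{\Omega}_2$, is disjoint from it and lies in $\{z<0\}$. For $M,M_0>0$ we put
\begin{equation}\label{ZT}
Z=[-M,M]\times\overline\Omega_1,\quad Z'=(-M-1,M+1)\times\Omega_2,\quad T=[-M_0,M_0]\times\mathcal A .
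\end{equation}
We fix an even function $\zeta\in C_0^\infty(Z')$ equal to $1$ near $Z$.

\begin{theorem}\label{Tcancel}
Let $v$ be an odd distribution in $\R^3$ which is harmonic outside $Z$ and vanishes at infinity. There is an odd distribution $\mathcal Rv$ in $\HH$, harmonic outside $T$ and depending linearly on $v$, such that $v+\mathcal Rv\in\W$. For every compact set $S\subset\HH\setminus T$,
\begin{equation}\label{Rest}
\|\mathcal Rv\|_{C^2(S)}\le C_S\|v\|_{C^1(\supp\nabla\zeta)} .
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho=\Delta((1-\zeta)v)\in C_0^\infty(Z')$. Then $(1-\zeta)v=E*\rho$, and $\|\rho\|_\infty$ is bounded by the right-hand side of \eqref{Rest}. The operator $L$ has the fundamental solution $-(2\pi)^{-1}e^{-z/2}K_0(\frac12\sqrt{y^2+z^2})$, where $K_0$ is the modified Bessel function. It is real analytic away from the origin. Let $w(x,\cdot)$ be its convolution with $\rho(x,\cdot)$.

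Take a compactly supported function $\chi(y,z)$ of Gevrey class $3/2$, equal to $1$ on $\Omega_2$, with $\supp\nabla\chi\subset\mathcal A$. The odd function $f=\rho-L(\chi w)=-[L,\chi]w$ is supported in $[-M-1,M+1]\times\mathcal A$. Since $w$ is analytic in $(y,z)$ on this set,
\[
|\partial_z^mf|\le C^{m+1}(m!)^{3/2}\|\rho\|_\infty,\qquad m=0,1,\dots
\]
For $x<0$ we define $s$ by Holmgren's series for the heat equation (cf.\ \cite{LMR}),
\[
s(x,y,z)=\sum_{m=0}^\infty\int_{-\infty}^x\frac{(x-x')^{2m+1}}{(2m+1)!}\,\partial_z^mf(x',y,z)\,dx' .
\]
The series converges uniformly, as do those for $s_x$, $s_{xx}$ and $s_z$, and it gives $N_-s=f$ for $x<0$. We extend $s$ as an odd function. It has compact support, and $s_x$ has no jump at $x=0$. Hence
\[
N_-s=f-2s(-0,y,z)\,\delta_0'(x),
\]
where $\delta_0$ is the Dirac measure. Now put
\[
\phi=N_-\D(s-\chi w)+\chi w\in\W,\qquad \mathcal Rv=\phi-E*\rho .
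\]
Then $\Delta\mathcal Rv=N_-s+L(\chi w)-\rho=-2s(-0,\cdot)\delta_0'$ is supported in $T$, and $v+\mathcal Rv=\phi+\zeta v\in\W$. The functions $s$, $\chi w$ and $\rho$ are supported in a fixed compact set and are bounded by $C\|\rho\|_\infty$. So the pairing of $\mathcal Rv$ with a test function is bounded by $C\|\rho\|_\infty$, and \eqref{Rest} follows from the mean value property.
\end{proof}

Let $\mathcal H$ be the space of odd harmonic functions in $L^2(Z')$.

\begin{lemma}\label{Ldense}
The restrictions to $Z'$ of the potentials $N_-\D s$, where $s\in C_0^\infty(\operatorname{int}T)$ is odd, are dense in $\mathcal H$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal H$ be orthogonal to all of them, and extend $f$ by zero. The odd distribution $v=\D N_+f$ then vanishes in $\operatorname{int}T$. It is harmonic in the connected set $\HH\setminus\overline{Z'}$, so it vanishes there. Thus $N_+f=\Delta v$ in $\HH$ with $v$ compactly supported, and $\int fN_-q\,dX=0$ for every harmonic polynomial $q$.

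The operator $\partial_z$ maps the homogeneous harmonic polynomials of degree $m+1$ onto those of degree $m$, while $\partial_x^2$ lowers the degree by two. By induction on the degree, $N_-$ maps the space of harmonic polynomials onto itself. Since $Z'$ is convex, these polynomials are dense among the harmonic functions in $L^2(Z')$, by dilation and Runge's theorem. Hence $f=0$.
\end{proof}

\section{Stream with a porous medium}\label{S3}

\subsection{Problem statement}

A \emph{porous flow} is a pair $(\Phi,j)$ with the following properties. The function $\phi=\Phi-x$ is odd, smooth and belongs to $\W$. The field $j$ is bounded, symmetric, divergence-free, and smooth outside a closed set of measure zero. The field $p=\nabla\Phi-j$ has compact support in $\{z<-d\}$, and almost everywhere
\begin{equation}\label{adm}
p\cdot j=\tfrac14|\nabla\Phi|^2-|j-\tfrac12\nabla\Phi|^2\ge0 .
\end{equation}
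Here $j$ is the mean current. In pure water $j=\nabla\Phi$, in a solid $j=0$, and \eqref{adm} describes their fine mixtures. The equation $\dv j=0$ reads $\Delta\phi=\dv p$, and
\begin{equation}\label{pj}
p\cdot j=p_1+p\cdot(\nabla\phi-p).
\end{equation}
Pairing \eqref{rhoW} with $x$ gives $\int p_1\,dX=0$. So \eqref{adm} has to be secured by the quadratic term in \eqref{pj}.

We enlarge $P$ to a closed ball in $\{z<-d\}$ and shift the origin so that $P\subset\{x<0\}$. We fix compact intervals $I_0,I_1,I\subset(-\infty,-d)$, each in the interior of the next, with $P\subset\R^2\times I_0$. Our aim is a porous flow whose current vanishes in $P$ and in a ring surrounding the whole medium.

\subsection{Resonance near the threshold}

\begin{lemma}\label{Lres}
There exist a symmetric field $p^{(1)}\in C_0^\infty(\{z<-d\})$ parallel to $e_3$ and a smooth odd $\phi^{(1)}\in\W$ such that $\Delta\phi^{(1)}=\dv p^{(1)}$ and the function
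\[
\sigma=p^{(1)}\cdot(\nabla\phi^{(1)}-p^{(1)})
\]
has positive integral.
\end{lemma}

\begin{proof}
Fix a non-zero function $a\ge0$ in $C_0^\infty(-\infty,-d)$. For an odd $f\in C_0^\infty(\R^2)$ put
\[
F=(\partial_x^4+\partial_x^2+\partial_y^2)f,\qquad p^{(1)}=F(x,y)a(z)e_3 .
\]
Then $\dv p^{(1)}=(N_-N_++\Delta)(fa')$, and we take $\phi^{(1)}=N_-\D N_+(fa')+fa'$.

The Fourier transform $\hat\phi(k,z)$ of $\phi^{(1)}$ in $(x,y)$ is bounded. It satisfies $\hat\phi_{zz}-|k|^2\hat\phi=\hat Fa'$, and $\hat\phi_z=k_1^2\hat\phi$ for $z=0$. For $|k|\ne k_1^2$ these conditions determine it:
\[
\hat\phi=-\frac{\hat F}{2|k|}\int\Big(e^{-|k||z-z'|}+\frac{|k|+k_1^2}{|k|-k_1^2}\,e^{|k|(z+z')}\Big)a'(z')\,dz' .
\]
We integrate by parts, differentiate in $z$ and use Parseval's formula. This gives $\int\sigma\,dX=(2\pi)^{-2}\int|\hat f|^2\mathcal M\,dk$, where
\[
\mathcal M(k)=\frac{|k|}2(k_1^4-|k|^2)^2\iint\Big(\frac{|k|+k_1^2}{|k|-k_1^2}\,e^{|k|(z+z')}-e^{-|k||z-z'|}\Big)a(z)a(z')\,dz\,dz' .
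\]
The function $\mathcal M$ extends continuously to $\R^2$ and grows at most polynomially. At $k=(\pm\kappa,0)$ the fraction under the integral equals $(1+\kappa)/(1-\kappa)$, which tends to $+\infty$ as $\kappa\uparrow1$. So we can fix $\kappa\in(0,1)$ with $\mathcal M(\pm\kappa,0)>0$.

Take $f=\chi(x/l,y/l)\sin\kappa x$ with a non-zero even $\chi\in C_0^\infty(\R^2)$. As $l\to\infty$, the quantity $l^{-2}\int|\hat f|^2\mathcal M\,dk$ tends to a positive multiple of $\mathcal M(\kappa,0)$. Thus any large $l$ is suitable.
\end{proof}

\subsection{An array of resonators}

\begin{prop}\label{Parray}
There are $C,\eps_0>0$ with the following property. For all $\eps\in(0,\eps_0)$ and $R>0$ there exist a smooth porous flow and a function $\varpi\ge0$ in $C_0^\infty(\{z<-d\})$ such that
\[
|p|+|\nabla\phi|\le C\eps,\qquad |p|\le C\eps\varpi,\qquad p\cdot j\ge\tfrac14\eps^2\varpi,
\]
and $\varpi\ge1/C$ on $\Pi_R=[-R,R]^2\times I$.
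\end{prop}

\begin{proof}
Choose an even function $\omega_0\ge0$ in $C_0^\infty(\{z<-d\})$, positive on $\supp p^{(1)}$, with $\int\omega_0<\int\sigma$. For $l\in\mathbb Z^2$ put $X_l=D(l_1,l_2,0)$. Since $\nabla\phi^{(1)}=O(|X|^{-4})$, we can fix $D$ so large that the translates of $\supp p^{(1)}$ by the $X_l$ are disjoint and
\begin{equation}\label{inter}
|p^{(1)}(X)|\sum_{l\ne0}|\nabla\phi^{(1)}(X-X_l)|\le\tfrac12\omega_0(X).
\end{equation}
Take a symmetric open box $J_1\times J_2\times J_3\Subset\{z<-d\}$ containing $\supp\omega_0$ and $[-D,D]^2\times I$. Let $\omega_i\in C^\infty(\R)$ be positive in $J_i$, zero outside $J_i$ and monotone near its ends, with $\omega_1$ even. We normalize these functions so that
\[
\omega=\omega_0+\omega_1(x)\omega_2(y)\omega_3(z)\quad\text{satisfies}\quad\int\omega\,dX=\int\sigma\,dX .
\]

If a function on $\R$ has zero integral and is bounded by $C\omega_i$, then its compactly supported primitive is bounded by $C'\omega_i$, because of the monotonicity. Take $\alpha_i\in C_0^\infty(J_i)$, $i=1,2$, with unit integrals and $\alpha_1$ even. We apply this remark to $\omega-\sigma$ in the variables $x,y,z$ in turn. In the first two steps we subtract $\alpha_i$ times the integral in the current variable, and pass that integral to the next step. The result is
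\[
\omega-\sigma=\partial_xs+\alpha_1(x)(\partial_yv_2+\partial_zv_3),
\]
where $s$ is smooth and odd, $v_2,v_3$ are smooth functions of $(y,z)$, $|s|\le C\omega_1\omega_2\omega_3$ and $|v_2|+|v_3|\le C\omega_2\omega_3$. Put
\[
p^{(2)}=(\omega-\sigma,\ -\alpha_1'v_2,\ -\alpha_1'v_3-s),\qquad\phi^{(2)}=N_-\D s .
\]
Then $p^{(2)}$ is symmetric, $\dv p^{(2)}=N_-s=\Delta\phi^{(2)}$, and $|p^{(1)}|+|p^{(2)}|\le C\omega$.

Denote by $f^\#$ the sum of $f(X-X_l)$ over $|l_1|,|l_2|\le R/D+1$, and set
\[
p=(\eps p^{(1)}+\eps^2p^{(2)})^\#,\qquad\phi=(\eps\phi^{(1)}+\eps^2\phi^{(2)})^\#,\qquad\varpi=\omega^\# .
\]
The lattice sums of $|\nabla\phi^{(i)}|$ are bounded, so the bounds for $p$, $\nabla\phi$ and $\varpi$ hold uniformly in $R$. By \eqref{pj} and \eqref{inter},
\[
p\cdot j\ge\eps^2(\omega-\sigma)^\#+\eps^2(\sigma-\tfrac12\omega_0)^\#-C\eps^3\varpi\ge(\tfrac12-C\eps)\eps^2\varpi .\qedhere
\]
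\end{proof}

\subsection{Curvature of the streamlines}

We next produce a stream tube around the medium which is locally widest at $x=0$. Given a disc $\Omega$ in the $(y,z)$-plane, we denote by $(r,\vartheta)$ the polar coordinates at its centre and put $\Gamma=\{0\}\times\partial\Omega$.

\begin{prop}\label{Pcurv}
There are $C,\eps_0>0$ such that for all $\eps\in(0,\eps_0)$ and $R>0$ there is a smooth porous flow with
\begin{equation}\label{unif}
|p|+|\nabla\phi|\le C\eps\le\tfrac12\quad\text{in }\HH,\qquad p\cdot j\ge\eps^2/C\quad\text{in }\Pi_R .
\end{equation}
Moreover, there are an open disc $\Omega\Subset\{z<-d\}$, a smooth defining function $\psi(y,z)$ of $\Omega=\{\psi>0\}$ and a number $\delta>0$ such that:

{\rm(i)} $(\psi,\vartheta)$ are coordinates near $\{0\le\psi\le3\delta\}$, the set $\{\psi>\delta\}$ is connected, and $\psi>3\delta$ on $\Pi_R$;

{\rm(ii)} $p=0$ where $\psi\le\delta$, $\ p\cdot j\ge|p|/2$ where $\psi\le3\delta$, and $p\ne0$ for $x=0$, $\delta<\psi<2\delta$;

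{\rm(iii)} $\partial_r\partial_x\Phi<0$ on $\Gamma$.
\end{prop}

\begin{proof}
We start with the flow of Proposition \ref{Parray} and take a disc $\Omega\Subset\{z<-d\}$ containing the shadow of $\supp\varpi$. Let $\beta_0\ge0$ be a non-zero smooth function supported in the shadow of $\Pi_R$. Let $\psi$ solve $L\psi=-\beta_0$ in $\Omega$, $\psi=0$ on $\partial\Omega$. By the maximum principle and Hopf's lemma, $\psi>0$ in $\Omega$ and $\partial_r\psi<0$ on $\partial\Omega$. We extend $\psi$ smoothly by negative values. For small $\delta$ we have $\psi>3\delta$ on $\supp\varpi$, and (i) holds. The constants below may depend on everything chosen so far, but not on $\delta$.

Let $\Xi\in C^\infty(\R)$ satisfy $\Xi=0$ on $(-\infty,1]$, $\Xi''>0$ on $(1,2)$ and $\Xi'=1$ on $[2,\infty)$. Let $\alpha\ge0$ be smooth and even, with $\alpha(0)>0$ and $\alpha(x)=0$ for $|x|\ge(3\max_{\overline\Omega}|\nabla\psi|)^{-1}$. Put
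\[
w=\delta^{5/2}\alpha(x/\delta)\,\Xi(\psi/\delta),\qquad \tilde p=(Lw)e_1,\qquad\tilde\phi=w_x-N_-\D w_x\in\W .
\]
Then $\Delta\tilde\phi=Lw_x=\dv\tilde p$, and $Lw=w_+-w_-$ with
\[
w_+=\delta^{1/2}\alpha(x/\delta)\,\Xi''(\psi/\delta)|\nabla\psi|^2\ge0,\qquad w_-=\delta^{3/2}\alpha(x/\delta)\beta_0 .
\]
Since $\|w_x\|_{L^1}=O(\delta^{3/2})$, the reflected term in $\D w_x$ is $O(\delta^{3/2})$ in $\HH$ together with its derivatives. Hence, in the same sense,
\begin{equation}\label{tphi}
\tilde\phi=\partial_xE*(w_+-w_-)+O(\delta^{3/2}).
\end{equation}
The norm of $\tilde p$ in the H\"older space $C^{1/4}$ is $O(\delta^{1/4})$. The Schauder estimate for the Newtonian potential gives $|\nabla\tilde\phi|\le C\delta^{1/4}$.

We add $\tilde p$ to $p$ and $\tilde\phi$ to $\phi$. On $\supp\varpi$ we have $w_+=0$ and $w_-\le C\delta^{3/2}\varpi$, so $p\cdot j$ changes there by at most $C\delta^{1/4}\varpi$. Elsewhere the new field is $p=w_+e_1$, and $p\cdot j=w_+(\Phi_x-w_+)$. This proves \eqref{adm}, \eqref{unif} and (ii) for small $\delta$.

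It remains to prove (iii). Let $X\in\Gamma$, let $e_r$ be the radial unit vector at $X$, and let $Y=(x_0,y_0,z_0)$. Then
\[
(\partial_r\partial_x^2E)(X-Y)=-\frac{3\,\big((X-Y)\cdot e_r\big)\,(|X-Y|^2-5x_0^2)}{4\pi|X-Y|^7}.
\]
For $Y\in\supp w_+$, the convexity of $\Omega$ gives
\[
(X-Y)\cdot e_r\ge\operatorname{dist}((y_0,z_0),\partial\Omega)\ge\delta/\max\nolimits_{\overline\Omega}|\nabla\psi|\ge3|x_0| .
\]
So the kernel is negative on $\supp w_+$. On a set of volume $c\delta^3$, lying within distance $C\delta$ of $X$, the kernel is at most $-c\delta^{-4}$ and $w_+\ge c\delta^{1/2}$. The support of $w_-$ stays at a fixed distance from $\Gamma$. Hence \eqref{tphi} gives $\partial_r\partial_x\tilde\phi\le-c\delta^{-1/2}+C$ on $\Gamma$, and (iii) holds for small $\delta$.
\end{proof}

From now on we change only the current, by subtracting symmetric divergence-free fields with compact support.

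\subsection{Removal of the current from the cargo}\label{S35}

Take an even function $\eta\ge0$ in $C_0^\infty(\R^2)$ such that $|\nabla\eta|\le1/4$ and $\eta(x,y)>|y|$ on $P$. Let $Q=[-R_0,R_0]^2\times I_1$ contain $\supp\eta\times I_0$ in its interior. Let $\beta(y,z)\in C_0^\infty(\R\times\operatorname{int}I)$ be equal to $1$ on the shadow of $Q$, and let $\gamma_0\in C_0^\infty(\R)$ be even and equal to $1$ on $[-1,1]$. Both functions take values in $[0,1]$. None of these objects depends on $\eps$ or $R$. For $R_1>R_0$ put
\[
v=\tfrac12\gamma_0(x/R_1)\int_{y/R_1}^y\beta(y',z)\,dy',\qquad q=(v_y,-v_x,0).
\]
The field $q$ has compact support in $\R^2\times I$, and $q=\theta e_1+O(1/R_1)$ with $\theta=\frac12\gamma_0(x/R_1)\beta\in[0,\frac12]$. We take $R$ so large that $\supp q\subset\Pi_R$ and use the flow of Proposition \ref{Pcurv}. In $\Pi_R$, by \eqref{unif},
\[
(p+q)\cdot(j-q)=p\cdot j+q\cdot(j-p)-|q|^2\ge\eps^2/C+\theta(1-\theta-C\eps)-C/R_1 .
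\]
This is positive if $\eps$ is small and $R_1$ is a large multiple of $\eps^{-2}$. So $j-q$ satisfies \eqref{adm}.

In $Q$ the field $j-q-\frac12e_1$ is divergence-free and of size $O(\eps)$. By Poincar\'e's formula it equals $\curl\mathbf a$ with $\mathbf a=O(\eps)$. Let $\chi\in C_0^\infty(\operatorname{int}Q)$ be equal to $1$ near $\supp\eta\times I_0$. We subtract from $j-q$ the symmetric part of $\curl(\chi\mathbf a)$, after which the current equals $\frac12e_1$ on $\supp\eta\times I_0$. Then we subtract the divergence-free field
\[
\tfrac12\mathbf 1_{I_0}(z)\,(\Upsilon_y,-\Upsilon_x,0),\qquad\Upsilon=\operatorname{sign}(y)\min(|y|,\eta).
\]
The resulting current vanishes on $\{|y|<\eta\}\times I_0$, and this set contains $P\cup\iota P$. In the rest of $Q$ it differs from $\frac12\nabla\Phi$ by at most $\frac18+C\eps$, so \eqref{adm} holds for small $\eps$. We now fix $\eps$, $R_1$ and $R$, and with them $\Phi$, $\Omega$, $\psi$ and $\delta$. The current has not been changed where $\psi\le3\delta$.

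\subsection{Removal of the current from a ring}\label{S36}

Near the annulus $\{x=0,\ 0\le\psi\le2\delta\}$ the current $j$ is smooth and transversal to the plane $x=0$, on which $\Phi=0$. Let $t$ and $\vartheta$ be the first integrals of $j$ that coincide on this plane with $\psi$ and the polar angle, and put $\xi=\Phi$. The functions $t,\vartheta$ are even and $\xi$ is odd. For small $\ell\in(0,\delta)$ they are coordinates near the set
\[
\mathcal B=\{|\xi|\le4\ell,\ -\ell\le t\le\tfrac53\delta\}\subset\{z<-d,\ \psi<3\delta\}.
\]
After decreasing $\ell$ we have the following properties.

(a) $\psi<\delta$, and hence $j=\nabla\Phi$, on $\mathcal B\cap\{|t|\le\ell\}$.

(b) $p\cdot j>0$ on $\mathcal B\cap\{t\ge\frac43\delta\}$.

(c) The shadow of $(\mathcal B\cap\{t\ge0\})\setminus\Gamma$ lies in $\Omega$.

\noindent The first two follow from Proposition \ref{Pcurv}(ii) by continuity. So does (c) on any part where $t$ is bounded below by a positive constant. Along a streamline close to $\Gamma$, the radius $r$ is an even function of $x$ with $r''(0)=\partial_r\partial_x\Phi/\Phi_x<0$. This gives (c) for small $t\ge0$.

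Since $\dv j=0$, we have $j=J\,\nabla\vartheta\times\nabla t$ with a smooth function $J=J(t,\vartheta)$. For a small $\tau\in(0,\ell)$, let $\lambda(t)$ be equal to $0$ for $t<0$, to $1$ for $0<t<\tau$ and to $\tau$ for $t>\tau$. Let $\chi(t)$ be smooth, equal to $1$ for $t\le\frac43\delta$ and to $0$ for $t\ge\frac32\delta$. Let $\gamma\in C_0^\infty(-4\ell,4\ell)$ be even, with values in $[0,1]$ and equal to $1$ on $[-3\ell,3\ell]$. Put
\[
H=\chi(t)\int_0^t\lambda(t')J(t',\vartheta)\,dt',\qquad q=\nabla\vartheta\times\nabla(\gamma(\xi)H).
\]
The field $q$ is symmetric, divergence-free and supported in $\mathcal B\cap\{t\ge0\}$, and $H=O(\tau)$.

We claim that $j-q$ satisfies \eqref{adm} for small $\tau$. For $t\ge\frac43\delta$ we have $q=O(\tau)$, and the claim follows from (b). For $0<t<\frac43\delta$,
\[
q=\theta j+\gamma'H\,\mathbf w,\qquad\theta=\gamma\lambda,\quad\mathbf w=\nabla\vartheta\times\nabla\Phi .
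\]
Since $(p+j)\cdot\mathbf w=0$, we obtain
\[
(p+q)\cdot(j-q)=(1-\theta)\big(p\cdot j-2\gamma'H\,p\cdot\mathbf w\big)+\big(\theta(1-\theta)|j|^2-\gamma'^2H^2|\mathbf w|^2\big).
\]
The first term is non-negative because $p\cdot j\ge|p|/2$. The functions $\gamma$ and $1-\gamma$ are non-negative and have bounded second derivatives, so $\gamma'^2\le C\gamma(1-\gamma)$. Also $\theta(1-\theta)\ge\tau\gamma(1-\gamma)$ and $|j|\ge\frac12$. Hence the second term is at least $(\tau/4-C\tau^2)\gamma(1-\gamma)$, which proves the claim.

We fix $\tau$ and put $j_0=j-q$. Then $(\Phi,j_0)$ is a porous flow, and
\begin{equation}\label{void}
j_0=0\quad\text{in}\quad P\cup\iota P\cup\{|\xi|\le3\ell,\ 0<t<\tau\}.
\end{equation}

\section{Waveless bodies}\label{S4}

\subsection{A sufficient condition for the existence of a waveless body}\label{S41}

We divide the ring in \eqref{void} into a fixed inner part and an outer cap, whose shape will be adjusted. Let $b(\xi)$ be smooth and even, with $b(0)=\tau/2$, $b=0$ for $|\xi|\ge\ell$, and $b'\ge0$ for $\xi\le0$. We add convex rounded ends to the plane region $\{|\xi|\le2\ell,\ b(\xi)\le t\le\tau\}$, so as to obtain a smooth topological disc, symmetric in $\xi$ and contained in $\{|\xi|\le3\ell,\ 0\le t\le\tau\}$. Let $A_0\subset\mathcal B$ be the solid torus of points with $(\xi,t)$ in this disc. Put
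\begin{gather*}
\Sigma=\{|\xi|<2\ell,\ t=b(\xi)\},\qquad\NN=\{|\xi|<2\ell,\ -\ell<t<b(\xi)\},\\
\mathcal C=\{|\xi|<\ell,\ 0<t<b(\xi)\}.
\end{gather*}
Thus $\Sigma\subset\partial A_0$, the domain $\NN$ adjoins $\Sigma$ from the outside, and $\mathcal C\subset\NN$ is the cap. By (a), $\Phi$ is harmonic in $\NN$.

Let $g=\partial_n\Phi$ on $\Sigma$, where $n$ points into $\NN$, and let $g=0$ on all other surfaces. Since $\nabla\Phi\cdot\nabla(b(\xi)-t)=b'(\xi)|\nabla\Phi|^2$,
\begin{equation}\label{gsign}
g\text{ is odd},\qquad g\ge0\text{ for }\xi\le0,\qquad g=0\text{ for }|\xi|\ge\ell .
\end{equation}
We restore the current in the cap by setting $j_*=j_0+\mathbf 1_{\mathcal C}\nabla\Phi$. The surface $t=0$ is a stream surface, so
\begin{equation}\label{jstar}
\int j_*\cdot\nabla v\,dX=-\int_\Sigma gv\,dS,\qquad v\in C_0^\infty(\HH).
\end{equation}

Choose $M$ so that $\mathcal B$ and $\supp(\nabla\Phi-j_0)$ lie in $\{|x|<M-1\}$, and put
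\[
V=\Big(\{1-M<x<0,\ \psi>\delta\}\cup\{-4\ell<\xi<0,\ b(\xi)<t<\tfrac53\delta\}\Big)\setminus A_0 .
\]
This open set is connected, contains $P$, does not meet $\NN$, and adjoins $A_0$ along $t=\tau$. We have $j_*=\nabla\Phi$ almost everywhere outside $V\cup\iota V\cup A_0$. By (c) and the inequality $b(0)>0$, the closure of $V\cup\iota V\cup A_0$ has compact shadow in $\Omega$. So we can choose the sets \eqref{ZT}, with discs concentric with $\Omega$, in such a way that
\[
\overline{V\cup\iota V\cup A_0}\subset\operatorname{int}Z,\qquad T\subset\mathcal C .
\]
Indeed, we take $\Omega_1$ close to $\Omega$, then $\Omega_2\Subset\Omega$, then $\mathcal A\subset\{0<\psi<b(0)\}\setminus\overline\Omega_2$, and finally $M_0$ small.

We call $\Psi$ a \emph{trial potential} if $\Psi-x$ is odd and belongs to $\W$, the support of $\Delta\Psi$ lies in $(Z\setminus\NN)\cup T$, and $\Psi|_{\NN\setminus T}$ is smooth up to $\Sigma$ with $\partial_n\Psi=g$ there. The function $\Phi$ is a trial potential.

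A \emph{screen} is a smoothly embedded closed two-dimensional disc. An \emph{obstacle} is a finite disjoint union of bodies and screens. A \emph{core} is a symmetric obstacle $A$ with $A_0\cup P\subset A\subset\operatorname{int}Z\setminus\NN$. A trial potential \emph{fits} a core $A$ without screens if it is harmonic outside $A\cup T$, is smooth up to $\partial A$ from the outside, and satisfies $\partial_n\Psi=g$ on the whole of $\partial A$.

Fix $t_0\in(0,\ell/2)$ such that $t>2t_0$ on $T$, and put
\[
\NN_1=\{|\xi|\le\tfrac32\ell,\ -2t_0\le t\le\min(2t_0,b(\xi))\}.
\]

\begin{theorem}\label{Tclose}
There is $\eps_1>0$ with the following property. Let the core $A$ be a solid torus, and let a trial potential $\Psi$ fit $A$ and satisfy $\|\Psi-\Phi\|_{C^2(\NN_1)}<\eps_1$. Then there is a smooth function $t_\Psi$ such that
\[
B=A\cup\{|\xi|\le\tfrac32\ell,\ t_\Psi(\xi,\vartheta)\le t\le b(\xi)\}
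\]
and $\phi=\Psi-x$ have all the properties stated in Theorem \ref{T1}. The map $\Psi\mapsto t_\Psi$ is continuous from $C^2(\NN_1)$ to $C^1$.
\end{theorem}

\begin{proof}
We multiply $\Psi-\Phi$ by a cut-off function of $t$, supported in $|t|<2t_0$ and equal to $1$ for $|t|\le t_0$, and extend the product across $\Sigma$ by Seeley's reflection in $t$. This defines $\Psi$ on $\{|\xi|\le\frac32\ell,\ |t|\le t_0\}$ as a smooth odd function, $C^2$-close to $\Phi$. Its gradient lines satisfy
\begin{equation}\label{ode}
\frac{dt}{d\xi}=\frac{\nabla\Psi\cdot\nabla t}{\nabla\Psi\cdot\nabla\xi},\qquad
\frac{d\vartheta}{d\xi}=\frac{\nabla\Psi\cdot\nabla\vartheta}{\nabla\Psi\cdot\nabla\xi}.
\end{equation}
The right-hand sides vanish for $\Psi=\Phi$, so they are $O(\eps_1)$ in $C^1$. The lines that start from the circle $\{\xi=-\frac32\ell,\ t=0\}$ therefore sweep out a smooth graph $t=t_\Psi(\xi,\vartheta)$, $|\xi|\le\frac32\ell$, with $|t_\Psi|<t_0$. It depends continuously on $\Psi$. The right-hand sides of \eqref{ode} are odd in $\xi$, so every solution is even in $\xi$, and so is $t_\Psi$.

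On $\Sigma$ the derivative of $b(\xi)-t$ along \eqref{ode} is a positive multiple of $\partial_n\Psi=g$. By \eqref{gsign}, the lines stay on $\Sigma$ for $\xi\le-\ell$. For the same reason, $(t-b)'\le C(t-b)$ at all points where $\xi\le0$ and $t>b$. Gronwall's inequality gives $t_\Psi\le b$ for $\xi\le0$. By symmetry, $t_\Psi\le b$ everywhere and $t_\Psi=0$ for $|\xi|\ge\ell$.

Thus $B$ is obtained from $A$ by replacing the graph $t=b$ in its boundary by the graph $t=t_\Psi$. It is a smooth symmetric solid torus in $\{z<-d\}$, and it contains $P$ and $T$. The function $\Psi$ is harmonic outside $B$, and $\nabla\Psi$ is tangent to $\partial B$. Since $\phi\in\W$ is odd, it satisfies \eqref{NK2}, \eqref{decay} and the radiation condition. The integrand in \eqref{drag} is odd, so the wave resistance vanishes.
\end{proof}

\subsection{Enforced stability of waveless flows}\label{S42}

For an obstacle $F$, let $\mathcal V(F)$ be the Hilbert space of functions $v\in H^1_{\rm loc}(\R^3\setminus F)$ that belong to $L^6$ near infinity and have finite norm $\|\nabla v\|_{L^2(\R^3\setminus F)}$. Let $h$ be harmonic in $Z'$. For a core $A$ we define $u=u_A[h]\in\mathcal V(A)$ by
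\begin{equation}\label{weak}
\int_{\R^3\setminus A}\big(\nabla u\cdot\nabla v+\nabla h\cdot\nabla(\zeta v)\big)dX=-\int_\Sigma gv\,dS,\qquad v\in\mathcal V(A).
\end{equation}
This is the weak form of the exterior Neumann problem $\Delta u=0$, $\partial_n(h+u)=g$. The solution with $g=0$ is denoted by $\Lambda_Ah$, so that $u_A[h+f]=u_A[h]+\Lambda_Af$. Solutions and their gradients are extended to $A$ by zero. They are odd when $h$ is odd.

The Lipschitz domain $\NN$ meets the exterior of $Z$. By the Sobolev and Poincar\'e inequalities, the norms of $v$ in $H^1(Z'\setminus Z)$, $H^1(\NN)$ and $L^2(\Sigma)$ are bounded by its norm in $\mathcal V(A)$, uniformly in $A$. So \eqref{weak} is uniquely solvable, and
\begin{equation}\label{Lest}
\|\Lambda_Af\|_{C^1(\supp\nabla\zeta)}+\|\Lambda_Af\|_{H^1(\NN)}\le C\|f\|_{C^1(\supp\zeta)}
\end{equation}
with $C$ independent of $A$.

We write every trial potential as $\Psi=h_\Psi+u_\Psi$, where $u_\Psi$ is the Newtonian potential of the part of $\Delta\Psi$ supported in $Z$. Then $h_\Psi$ is harmonic in $\HH\setminus T$. The next theorem turns an approximate fit into an exact one.

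\begin{theorem}\label{Ttune}
Let $\Psi$ be a trial potential, and let $A_m$ be cores without screens such that
\begin{equation}\label{approx}
u_{A_m}[h_\Psi]-u_\Psi\to0\quad\text{in }H^1_{\rm loc}(\R^3\setminus Z)\text{ and in }H^1(\NN).
\end{equation}
Then, along a subsequence, there are trial potentials $\Psi_m$ that fit $A_m$ and converge to $\Psi$ in $C^2(\NN_1)$.
\end{theorem}

\begin{proof}
Define operators on $\mathcal H$ by $\mathcal T_mf=(\mathcal R\Lambda_{A_m}f)|_{Z'}$. By \eqref{Rest} and \eqref{Lest},
\[
\|\mathcal T_mf\|_{C^2(\overline{Z'})}\le C\|f\|_{C^1(\supp\zeta)} .
\]
The unit ball of $\mathcal H$ is precompact in $C^1(\supp\zeta)$, and bounded subsets of $C^2(\overline{Z'})$ are precompact in $L^2(Z')$. By the Arzel\`a--Ascoli theorem, a subsequence of $\mathcal T_m$ converges in norm to a compact operator $\mathcal T$.

The range of $\mathrm{Id}-\mathcal T$ is closed and has finite codimension. By Lemma \ref{Ldense}, there is a finite-dimensional space $\mathcal F$ of odd potentials in $\W$, harmonic outside $T$, such that the map $(f,\varphi)\mapsto f-\mathcal Tf-\varphi|_{Z'}$ takes $\mathcal H\times\mathcal F$ onto $\mathcal H$. For large $m$ the same map with $\mathcal T_m$ has a right inverse, bounded uniformly in $m$. Hence the equation
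\begin{equation}\label{tune}
f_m-\mathcal T_mf_m-\varphi_m=\mathcal R(u_{A_m}[h_\Psi]-u_\Psi)\quad\text{in }Z'
\end{equation}
has a solution $(f_m,\varphi_m)$ that tends to zero, because the right-hand side does so by \eqref{approx} and \eqref{Rest}. Put
\[
v_m=u_{A_m}[h_\Psi+f_m]-u_\Psi,\qquad\Psi_m=\Psi+(v_m+\mathcal Rv_m)+\varphi_m .
\]
By Theorem \ref{Tcancel}, $\Psi_m-x$ is odd and belongs to $\W$. Moreover,
\[
\Psi_m=(h_\Psi+\mathcal Rv_m+\varphi_m)+u_{A_m}[h_\Psi+f_m].
\]
The expression in parentheses is harmonic outside $T$, and by \eqref{tune} it equals $h_\Psi+f_m$ in $Z'$. So $\Psi_m$ is a trial potential that fits $A_m$.

Finally, $\Psi_m-\Psi$ is harmonic in $\NN\setminus T$, has zero normal derivative on $\Sigma$, and tends to zero in $H^1$ on $\NN$ outside any neighbourhood of $T$. Local estimates for the Neumann problem give the convergence in $C^2(\NN_1)$.
\end{proof}

Condition \eqref{approx} will be verified with the help of two lemmas, which are proved in Appendices \ref{ApB} and \ref{ApC}. The first says that thin connections do not affect the flow. In it, $\Lambda_Fh$ is defined by \eqref{weak} with $g=0$ for any obstacle $F$. The set $Z$ may be replaced by any fixed compact convex set containing the obstacles, with $h$ harmonic on the support of a corresponding cut-off $\zeta$.

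\begin{lemma}\label{Lwire}
Let $F$ be an obstacle and $F'$ the union of $F$ with finitely many smooth arcs. Let $F_m\supset F$ be bodies lying in the $1/m$-neighbourhood of $F'$. Then $\nabla\Lambda_{F_m}h\to\nabla\Lambda_Fh$ in $L^2(\R^3)$. If $F$ and $F_m$ are cores, then also $\nabla u_{F_m}[h]\to\nabla u_F[h]$ in $L^2(\R^3)$.
\end{lemma}

The second lemma replaces a porous medium by solid plates.

\begin{lemma}\label{Llam}
Let $\Phi$ and $j$ be smooth in a bounded open set $G$, with $\nabla\Phi$ and $j$ bounded. Assume that $\nabla\Phi\ne0$, $\dv j=0$ and $|j|^2\le j\cdot\nabla\Phi$. For every $\eps'>0$ there are a finite disjoint union $A'\subset G$ of convex bodies, a Lipschitz function $\Phi'-\Phi$ and a bounded divergence-free field $j'-j$, both compactly supported in $G$, such that
\[
j'=0\quad\text{in }A',\qquad\|\nabla\Phi'-j'\|_{L^2(G\setminus A')}<\eps' .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{T1}}\label{S43}

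Let $G$ be the set of points of $V\setminus P$ near which $j_*$ is smooth. It is open and has full measure in $V\setminus P$, and $j_*=j_0$ in $G$. We apply Lemma \ref{Llam} to $(\Phi,j_*)$ in $G$ and make the reflected changes in $\iota G$. This gives a core
\[
F=A_0\cup P\cup\iota P\cup A'\cup\iota A'
\]
and a pair $(\Phi',j')$ in $\HH$. The field $j'$ satisfies \eqref{jstar} and, by \eqref{void}, vanishes in $F$. The field $\nabla\Phi'-j'$ is supported in $Z$, and its norm in $L^2(\HH\setminus F)$ is less than $2\eps'$.

Put $u'=u_\Phi+\Phi'-\Phi$. Let $v\in\mathcal V(F)$, and extend it into $F$ as an $H^1$ function. Since $u'$ is harmonic outside $Z$,
\begin{align*}
\int_{\R^3\setminus F}\big(\nabla u'\cdot\nabla v+\nabla h_\Phi\cdot\nabla(\zeta v)\big)dX&=\int_{\HH\setminus F}\nabla\Phi'\cdot\nabla(\zeta v)\,dX\\
&=-\int_\Sigma gv\,dS+\int_{Z\setminus F}(\nabla\Phi'-j')\cdot\nabla v\,dX .
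\end{align*}
Comparison with \eqref{weak} shows that the norm of $u_F[h_\Phi]-u'$ in $\mathcal V(F)$ is less than $2\eps'$. Outside $Z$ and in $\NN$ we have $u'=u_\Phi$.

The set $V\setminus F$ is connected, since it is obtained from $V$ by removing finitely many disjoint compact convex sets. So we can join each of these convex bodies to the face $t=\tau$ of $A_0$ by disjoint smooth arcs in $V$, transversal to the boundary at their ends. We thicken the arcs to thin tubes, round the corners, and repeat this symmetrically in $\iota V$. The resulting core is a boundary connected sum of a solid torus with balls, hence a solid torus. By Lemma \ref{Lwire}, the tubes change the solution of \eqref{weak} as little as we wish.

Taking $\eps'=1/m$, we obtain solid tori $A_m$ that satisfy \eqref{approx} with $\Psi=\Phi$. Theorem \ref{Ttune} gives trial potentials $\Psi_m$ that fit $A_m$ and converge to $\Phi$ in $C^2(\NN_1)$. For large $m$, Theorem \ref{Tclose} yields the required body.\qed

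\subsection{Proof of Theorem \ref{T2}}\label{S44}

Let $A$, $\Psi$ and $B$ be the core, the potential and the body just constructed. We destroy the solutions of the homogeneous problem by small screens tangent to $\nabla\Psi$, which do not disturb the waveless flow.

Fix a ball $\mathcal O\Subset\HH$ containing $Z\cup\mathcal B$ in its interior. Let $\mathcal H_1$ be the space of all real harmonic functions in $L^2(\mathcal O)$. For a symmetric obstacle $F\subset Z\cup\mathcal B$ and $h,f\in\mathcal H_1$ put
\begin{gather*}
\lambda_F(h,f)=\int_F\nabla h\cdot\nabla f\,dX+\int_{\R^3\setminus F}\nabla\Lambda_Fh\cdot\nabla\Lambda_Ff\,dX,\\
(\mathcal K_Fh)(X)=h(X)+\lambda_F(h,K(X,\cdot)),
\end{gather*}
where $K$ is the regular part \eqref{K} of the Kelvin source. The forms $\lambda_F$ are bounded, uniformly in $F$, by the $C^1$ norms on a fixed compact subset of $\mathcal O$. So $\mathcal K_F-\mathrm{Id}$ is compact on $\mathcal H_1$, and pointwise convergence of the forms implies norm convergence of the operators.

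Let $F$ be a body, and let $v$ be the difference of two solutions for $F$ that satisfy the radiation condition. Then $v=E*\rho+h$, where $\supp\rho\subset F$ and $h(X)=\langle\rho,K(X,\cdot)\rangle$. The condition $\partial_nv=0$ gives $E*\rho=\Lambda_Fh$ outside $F$, and Green's formula gives $\langle\rho,f\rangle=-\lambda_F(h,f)$ for harmonic $f$. Hence $\mathcal K_Fh=0$. It is therefore enough to find a waveless body $F$ for which $\mathcal K_F$ is injective.

\begin{lemma}\label{Lfin}
Let $F$ be a symmetric obstacle consisting of $B$ and finitely many screens in $V\cup\iota V$. If $\ker\mathcal K_F\ne\{0\}$, then there is a screen $S\subset V\setminus F$, tangent to $\nabla\Psi$, such that
\[
\dim\ker\mathcal K_{F\cup S\cup\iota S}<\dim\ker\mathcal K_F .
\]
\end{lemma}

\begin{proof}
Let $0\ne h\in\ker\mathcal K_F$. The equation $\mathcal K_Fh=0$ extends $h$ harmonically to $\HH$ and shows that $v=h+\Lambda_Fh$ tends to zero as $z\to-\infty$ with $x,y$ fixed. Also $v\not\equiv0$ in $\HH\setminus F$. Otherwise $\Lambda_Fh$ would extend to a decaying harmonic function in $\R^3$, and $h$ would vanish.

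If $\nabla v\times\nabla\Psi$ vanished on an open set, then $v$ would locally be a function of $\Psi$. This function would be affine, since both are harmonic, and so $v=c\Psi+c'$ in $\HH\setminus F$. As $\Psi\to x$ for $z\to-\infty$, this would give $v=0$. The same argument applies to $v^\iota$. So there are a point $X_0\in V\setminus F$ with $\nabla\Psi(X_0)\ne0$ and a unit vector $\mathbf n\perp\nabla\Psi(X_0)$ such that the functional $\alpha(f)=\mathbf n\cdot\nabla(f+\Lambda_Ff)(X_0)$ satisfies
\[
\alpha(h)\,\alpha(h^\iota)\ne0 .
\]
Take a stream surface of $\nabla\Psi$ through $X_0$ with normal $\mathbf n$ at this point. Let $S_a$ be its part within a small distance $a$ of $X_0$, and let $F_a=F\cup S_a\cup\iota S_a$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm in $\mathcal V(F_a)$.

Denote by $[\chi]$ the jump of $\chi\in\mathcal V(F_a)$ across the screens in the direction of the normal. The function $w[f]=\Lambda_{F_a}f-\Lambda_Ff$ satisfies
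\[
(w[f],\chi)=\int_{S_a\cup\iota S_a}\partial_n(f+\Lambda_Ff)\,[\chi]\,dS .
\]
In particular it is orthogonal to $\mathcal V(F)$, and hence
\[
\mu_a(f,f'):=\lambda_{F_a}(f,f')-\lambda_F(f,f')=(w[f],w[f']).
\]
Let $w_a$ represent the functional $\chi\mapsto\int_{S_a}[\chi]\,dS$. The trace and Poincar\'e inequalities in the slit ball of radius $2a$ give $\|[\chi]\|_{L^2(S_a)}\le Ca^{1/2}\|\chi\|$. Together with a rescaled test function having a non-negative jump, equal to $1$ on $S_{a/2}$, this shows that $ca^3\le\|w_a\|^2\le Ca^3$. It also shows that
\begin{equation}\label{wf}
\|w[f]-\alpha(f)w_a-\alpha(f^\iota)w_a^\iota\|\le Ca^{5/2}\|f\|_{\mathcal H_1}.
\end{equation}

Next we prove that $(w_a,w_a^\iota)=o(a^3)$. The functions $a^{-3/2}w_a$ are bounded in norm and orthogonal to $\mathcal V(F)$. Their weak limits belong to $\mathcal V(F)$, since points are removable, and so they are zero. Being harmonic, these functions tend to zero in $C^1$ on compact sets that avoid $F$, $X_0$ and $\iota X_0$. Let $\chi_0$ be a cut-off function with small support, equal to $1$ near $X_0$. Then $(w_a,w_a^\iota)=(w_a,\chi_0w_a^\iota)$ and $(w_a^\iota,\chi_0w_a)=0$. Subtracting, we get
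\[
(w_a,w_a^\iota)=\int\nabla\chi_0\cdot(w_a^\iota\nabla w_a-w_a\nabla w_a^\iota)\,dX=o(a^3).
\]
With \eqref{wf} this gives
\begin{equation}\label{mu}
\begin{gathered}
|\mu_a(f,f')|\le Ca^3\|f\|_{\mathcal H_1}\|f'\|_{\mathcal H_1},\\
\mu_a(h,h^\iota)=2\alpha(h)\alpha(h^\iota)\|w_a\|^2+o(a^3).
\end{gathered}
\end{equation}

Suppose that $\dim\ker\mathcal K_{F_a}\ge\dim\ker\mathcal K_F$ along a sequence $a\to0$. Since $\mathcal K_{F_a}\to\mathcal K_F$ in norm, orthonormal systems in $\ker\mathcal K_{F_a}$ converge along a subsequence to an orthonormal basis of $\ker\mathcal K_F$. So there are $h_a\in\ker\mathcal K_{F_a}$ with $h_a\to h$. By the symmetry of $F$ and the identity $K(\iota X,\iota Y)=K(Y,X)$,
\[
h^\iota(Y)=-\lambda_F(h^\iota,K(\cdot,Y)),\qquad\text{while}\qquad h_a(X)=-\lambda_{F_a}(h_a,K(X,\cdot)).
\]
Apply $\lambda_{F_a}(h_a,\cdot)$ to the first equality and $\lambda_F(h^\iota,\cdot)$ to the second. The right-hand sides become equal, and hence $\mu_a(h_a,h^\iota)=0$. This contradicts \eqref{mu}.
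\end{proof}

After finitely many applications of Lemma \ref{Lfin} we obtain a symmetric union $\mathcal S$ of screens, tangent to $\nabla\Psi$, such that $\mathcal K_{B\cup\mathcal S}$ is invertible. The tangency implies that $u_{A\cup\mathcal S}[h_\Psi]=u_A[h_\Psi]=u_\Psi$ outside $A\cup\mathcal S$. We thicken the screens to thin topological balls and join each of them to $A$ by a thin tube, symmetrically and inside $V\cup\iota V$. By Lemma \ref{Lwire} we obtain solid tori $A_m$ satisfying \eqref{approx}. Theorems \ref{Ttune} and \ref{Tclose} give bodies $B_m$ with all the properties stated in Theorem \ref{T1}, and $t_{\Psi_m}\to t_\Psi$ in $C^1$.

The body $B_m$ is the image of $B\cup A_m$ under a diffeomorphism which is the identity outside $\mathcal B$ and tends to the identity in $C^1$. A change of variables in \eqref{weak} shows that $\lambda_{B_m}-\lambda_{B\cup A_m}\to0$. By Lemma \ref{Lwire}, $\lambda_{B\cup A_m}\to\lambda_{B\cup\mathcal S}$. Therefore $\mathcal K_{B_m}\to\mathcal K_{B\cup\mathcal S}$ in norm, and $\mathcal K_{B_m}$ is invertible for large $m$.\qed

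\appendix

\section{Radiation condition}\label{ApA}

For $X=(x,y,z)$ and $Y=(x_0,y_0,z_0)$ in $\HH$, the Kelvin source is $E(X-Y)+K(X,Y)$, where
\begin{equation}\label{K}
K(X,Y)=-\frac1{8\pi^2}\lim_{\mu\downarrow0}\int_{\R^2}\frac{\nu|k|+(k_1-i\mu)^2}{\nu|k|-(k_1-i\mu)^2}\,\mathsf e_k(X)\,\mathsf e_{-k}(Y)\,\frac{dk}{|k|}
\end{equation}
and $\mathsf e_k(X)=e^{|k|z+ik_1x+ik_2y}$. We use the following classical properties, see \cite[Sect.~13]{WL} and \cite[Ch.~6]{KMV}. The limit exists locally uniformly. It is real and harmonic in each variable, and it tends to zero as $z\to-\infty$, locally uniformly in the other variables. The identity $K(\iota X,\iota Y)=K(Y,X)$ follows from \eqref{K} by the substitution $k_2\mapsto-k_2$.

A solution of \eqref{NK1}--\eqref{NK3} satisfies the radiation condition if
\begin{equation}\label{rad}
\phi(X)=(E*\rho)(X)+\langle\rho,K(X,\cdot)\rangle,\qquad X\in\HH\setminus B,
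\end{equation}
for a distribution $\rho$ supported in $B$. This includes all single and double layer potentials on $\partial B$.

Let $\nu=1$, and let $\phi$ and $\rho$ be given by \eqref{W} and \eqref{rhoW}. Then
\[
\langle\rho,\mathsf e_{-k}\rangle=(|k|-k_1^2)\langle s_1,\mathsf e_{-k}\rangle .
\]
Thus the Kochin function, which gives the amplitudes of the Kelvin waves, vanishes on the whole dispersion curve $|k|=k_1^2$. Factoring the difference of squares, we see that $\big||k|-(k_1-i\mu)^2\big|\ge\big||k|-k_1^2\big|$. By dominated convergence,
\begin{align*}
\langle\rho,K(X,\cdot)\rangle&=-\frac1{8\pi^2}\int(|k|+k_1^2)\,\mathsf e_k(X)\langle s_1,\mathsf e_{-k}\rangle\frac{dk}{|k|}\\
&=-N_-\big[(E*s_1)(x,y,-z)\big].
\end{align*}
Adding $E*\rho=N_-(E*s_1)+s_2$, we obtain \eqref{rad}.

\section{Proof of Lemma \ref{Lwire}}\label{ApB}

Let $u_m$ be the solutions for $F_m$. Their gradients are bounded in $L^2(\R^3)$. Along a subsequence, $u_m$ converges weakly in $H^1_{\rm loc}(\R^3\setminus F')$ to a function $u$, and the gradients converge weakly in $L^2(\R^3)$. A closed set of zero two-dimensional measure is removable for Sobolev functions, so $u\in\mathcal V(F)$.

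Every $v\in\mathcal V(F)$ restricts to a test function in \eqref{weak} for $F_m$, and the volume of $F_m\setminus F$ tends to zero. Passing to the limit, we find that $u$ is the solution for $F$. Hence the whole sequence converges weakly. Taking $v=u_m$ in \eqref{weak}, we express $\|\nabla u_m\|_{L^2}^2$ through terms that are linear in $u_m$. These terms converge, so $\|\nabla u_m\|_{L^2}\to\|\nabla u\|_{L^2}$ and the convergence is strong.\qed

\section{Proof of Lemma \ref{Llam}}\label{ApC}

Let $\eta>0$ be small. By Vitali's theorem, we can cover $G$, up to a set of measure less than $\eta$, by finitely many disjoint closed balls in $G$ on each of which $\nabla\Phi$ and $j$ oscillate by less than $\eta$. Consider one such ball $O$, of radius $r$. Let $\mathbf e$ be the value of $\nabla\Phi$ at its centre. Moving the value of $j$ at the centre slightly towards $\mathbf e/2$, we obtain a vector $\mathbf j$ such that
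\[
0<|\mathbf j|^2<\mathbf j\cdot\mathbf e,\qquad|\nabla\Phi-\mathbf e|+|j-\mathbf j|\le3\eta\quad\text{in }O .
\]

First we make the current constant. Write $j-\mathbf j=\curl\mathbf a$ in $O$, with $|\mathbf a|\le Cr\eta$. Let $\chi$ be a cut-off function supported in $O$, equal to $1$ on the concentric ball $O'$ of radius $(1-\sqrt\eta)r$, with $|\nabla\chi|\le C/(r\sqrt\eta)$. The field $j-\curl(\chi\mathbf a)$ equals $\mathbf j$ in $O'$ and differs from $j$ by $O(\sqrt\eta)$. We take it as $j'$ outside $O'$, where we also put $\Phi'=\Phi$. The shells $O\setminus O'$ and the uncovered part of $G$ contribute $O(\sqrt\eta)$ to the integral of $|\nabla\Phi'-j'|^2$.

Next we laminate in $O'$. Put $\theta=|\mathbf j|^2/(\mathbf j\cdot\mathbf e)\in(0,1)$. The vector $\mathbf e-\mathbf j/\theta$ is orthogonal to $\mathbf j$, so it equals $\mu\mathbf n$ with $\mu\ge0$ and a unit vector $\mathbf n\perp\mathbf j$. Let $f_1,f_2$ be $1$-periodic Lipschitz functions such that
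\[
f_1'=-\mu,\quad f_2'=\theta^{-1}-1\quad\text{on }(0,\theta),\qquad f_2'=-1\quad\text{on }(\theta,1).
\]
Let $\chi_1$ be a cut-off function supported in $O'$, with values in $[0,1]$ and equal to $1$ on a smaller concentric ball $O''$. For $\varsigma>0$ we put in $O'$
\[
\Phi'=\Phi+\varsigma\chi_1f_1(\mathbf n\cdot X/\varsigma),\qquad
j'=\mathbf j+\curl\big(\varsigma\chi_1f_2(\mathbf n\cdot X/\varsigma)\,\mathbf j\times\mathbf n\big).
\]
Since $\mathbf n\times(\mathbf j\times\mathbf n)=\mathbf j$, we have $j'=(1+f_2')\mathbf j$ in $O''$. In the layers of $O''$ where the fractional part of $\mathbf n\cdot X/\varsigma$ lies in $(0,\theta)$, we get $j'=\mathbf j/\theta$ and $|\nabla\Phi'-j'|=|\nabla\Phi-\mathbf e|\le3\eta$. In the other layers of $O''$ we get $j'=0$. These are finitely many disjoint convex sets.

For all small $\varsigma$, the fields $\nabla\Phi'$ and $j'$ are bounded in $O'$ by a constant that depends on $\mathbf e$ and $\mathbf j$ but not on $O''$. We choose $O''$ so close to $O'$, and then $\varsigma$ so small, that $O'\setminus O''$ contributes less than $\eta|O|$ to the integral of $|\nabla\Phi'-j'|^2$. Inside each layer with $j'=0$ we take a smooth convex body, so large that the remaining parts of these layers together contribute less than $\eta|O|$. Let $A'$ be the union of all these bodies over all the balls. Then $\|\nabla\Phi'-j'\|^2_{L^2(G\setminus A')}\le C\sqrt\eta$ with $C$ independent of $\eta$, which proves the lemma.\qed

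\end{document}
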